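\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Ladder Symmetry and Vanishing Love Numbers:\\
Rigidity of Analytic Black Holes and Smooth Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ladder symmetry forces the static tidal Love numbers (TLNs) of a black hole to vanish. The converse has been argued for deformations of the metric by finitely many powers of $1/r$. We study it without truncation or perturbation theory. For real-analytic black holes, either static and spherically symmetric or rotating in the separable Konoplya--Rezzolla--Zhidenko class, we prove that the absence of Ladder symmetry makes a positive fraction of the scalar TLNs nonzero. We bound this fraction from below with an optimal constant. More generally, we classify the analytic master equations of Regge--Wheeler type with no static response. It follows, with no use of field equations, that vanishing scalar and Maxwell TLNs single out the Reissner--Nordstr\"om form among analytic, non-extremal, static spherical black holes. Analyticity cannot be replaced by smoothness: we construct an infinite-dimensional family of smooth static black holes with no Ladder symmetry whose scalar and Maxwell TLNs all vanish exactly.
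\end{abstract}

\maketitle

\section{Introduction}

A compact body placed in an external field acquires multipole moments, and its tidal Love numbers (TLNs) measure their size. These numbers enter the gravitational-wave phase of a binary and so carry information about the nature of its components. For the Schwarzschild and Kerr black holes the conservative, linear, static TLNs are zero \cite{DN,BP,KS,LC}; see \cite{review} for a review.

This vanishing has been traced to hidden symmetries of the perturbation equations \cite{Hui,CDI}. In particular, \emph{Ladder symmetry} relates neighboring multipoles by first-order differential operators and carries the absence of response from the lowest multipole to all the others. Sharma, Ghosh and Sarkar \cite{SGS} determined the metrics that possess it, among static spherical black holes and among the rotating black holes of the separable Konoplya--Rezzolla--Zhidenko (KRZ) class \cite{KRZ}. A general criterion for ladder structures is given in \cite{Ghosh}, and a derivation of the vanishing from the complex radial plane in \cite{BucP}.

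Sharma, Roy and Sarkar \cite{SRS} argued that Ladder symmetry is also necessary. They added finitely many powers of $1/r$ to a Ladder-symmetric metric, worked to first order in the coefficients, and found that some TLN then runs logarithmically. They noted that infinitely many terms might cancel one another. Garcia-Saenz and Lin \cite{GL} computed the running without linearizing. They reached the same conclusion for finite series, and found infinite series for which the running is absent. Logarithms alone therefore cannot decide the question. One has to control the finite TLNs, which depend on the entire exterior geometry.

In this work we control both, and find that the answer depends on the regularity of the metric. If the metric is real-analytic, Ladder symmetry is necessary in a strong sense: without it, a positive fraction of the TLNs is nonzero. This holds for deformations of any size and for extremal horizons. The method also classifies the non-extremal higher-spin equations of Regge--Wheeler type with no response, which addresses a question raised in \cite{SRS}. If the metric is only smooth, necessity is false in the static case, even when the $1/r$ expansion converges at large distance.

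\section{Setup}\label{sec:setup}

In this section we fix the backgrounds and the definitions. Section~\ref{sec:bg} reduces the perturbations to one master equation, Sec.~\ref{sec:def} recalls how the TLNs are extracted from it, and Sec.~\ref{sec:strategy} describes the strategy.

\subsection{Background Spacetimes and the Master Equation}\label{sec:bg}

The exterior of a static, spherically symmetric, non-extremal black hole can be written as
\begin{equation}\label{metric}
\dd s^2=-N^2\dd t^2+R^2(\dd\rho^2+\dd\Omega^2),\qquad x\equiv\cosh\rho\ge1,
\end{equation}
with the horizon at $\rho=0$ and $N\to1$ at infinity. We call a real function of $x$ \emph{smooth} if it is $C^\infty$ on $[1,\infty)$ and equals a convergent power series in $1/x$ for large $x$. We call it \emph{analytic} if it is also real-analytic on $[1,\infty)$. The black hole is smooth, or analytic, if $R/x$ and $N\coth\rho$ have that property and are positive on $[1,\infty]$.

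The gauge of \cite{SGS,SRS} is reached by setting $\Delta=N^2R^2$, $h=R^2$ and $\dd r=\sqrt\Delta\,\dd\rho$. If $\Delta$ is analytic, with a simple zero at $r_+$ and with $\Delta/r^2=1+O(1/r)$ analytic at infinity, then $x-1$ and $1/x$ are analytic coordinates at the two ends. Thus the analytic class includes the non-extremal polynomial deformations of \cite{SRS}, with coefficients of any size, and truncated continued-fraction metrics. The $1/r$ series need not converge down to the horizon.

According to \cite{SGS}, the scalar equation has Ladder symmetry precisely when $\Delta$ is quadratic, and we use the term in this sense:
\begin{equation}\label{ladder}
\Delta=(r-M)^2-b^2\quad\Longleftrightarrow\quad NR=b\sinh\rho\qquad(b>0).
\end{equation}
The Reissner--Nordstr\"om (RN) metric has $R=M+bx$ and $N=b\sinh\rho/R$, with $Q^2=M^2-b^2$. We say that a metric has \emph{RN form} if these formulas hold with $b>0$ and $M+b>0$, allowing either sign of $Q^2$.

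A static test field with multipole number $\ell$ satisfies
\begin{equation}\label{Sform}
S^{-1}\partial_\rho(S\,\partial_\rho\chi)=\ell(\ell+1)\chi .
\end{equation}
Here $S=NR$ for a massless scalar and $S=N/R$ for a Maxwell field, whose two parities are related by duality. Put $S=w^2\sinh\rho$, $\psi=w\chi$ and $\nu=\ell+\frac12$. Then
\begin{equation}\label{master}
(L-q)\psi=(\nu^2-\tfrac14)\psi,\qquad L=\partial_x\,p\,\partial_x,\qquad p=x^2-1,
\end{equation}
where $q=Lw/w$. In both cases $q$ has the regularity of the metric, and $q(\infty)=0$.

We shall study \eqref{master} for an arbitrary smooth $q$ with $q(\infty)=0$. This includes the Regge--Wheeler-type equations $\partial_r(f\partial_r\chi)=[\ell(\ell+1)/r^2+U]\chi$ of the parametrized formalism \cite{KIC}, whenever $U=O(r^{-3})$ is independent of $\ell$. Such a term adds $r^2U$ to the Maxwell value of $q$.

\subsection{TLNs from Continuation in $\ell$: A Brief Review}\label{sec:def}

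Let $\psi_\nu$ be the horizon-regular solution with $\psi_\nu(1)=1$. It is entire and even in $\nu$. The function $u_\nu=\sqrt{\sinh\rho}\,\psi_\nu$ obeys
\begin{equation}\label{schr}
\partial_\rho^2u=(\nu^2+V)u,\qquad V=q-\frac1{4\sinh^2\rho}=\sum_{n\ge1}v_ne^{-n\rho},
\end{equation}
where the series holds for large $\rho$. The Frobenius solutions at infinity are
\begin{equation}\label{frob}
f_\nu=e^{-\nu\rho}\sum_{n\ge0}a_n(\nu)e^{-n\rho},\qquad a_0=1,\qquad n(n+2\nu)a_n=\sum_{k=1}^nv_ka_{n-k}.
\end{equation}
They are meromorphic in $\nu$, with at most simple poles at $\nu=-n/2$, $n\ge1$ (Appendix~\ref{app:est}). With $W(f,g)=f\partial_\rho g-g\partial_\rho f$, we have $W(f_\nu,f_{-\nu})=2\nu$ and
\begin{equation}\label{cdef}
u_\nu=c(\nu)f_{-\nu}+c(-\nu)f_\nu,\qquad c(\nu)=\frac{W(f_\nu,u_\nu)}{2\nu},\qquad \kappa(\nu)\equiv\frac{c(-\nu)}{c(\nu)}.
\end{equation}
The TLN is $\kappa(\ell+\frac12)$. This is the standard separation of source and response by continuation in $\ell$ \cite{KS,LC}. Using another radial coordinate $r=Ce^\rho[1+O(e^{-\rho})]$ only multiplies $\kappa$ by $C^{2\nu}$. For $q=0$ we have $\psi_\nu=P_{\nu-1/2}(x)$ and
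\begin{equation}\label{c0}
c_0(\nu)=\frac{\Gamma(\nu)}{\sqrt{2\pi}\,\Gamma(\nu+\frac12)},
\end{equation}
so the corresponding response $\kappa_0$ vanishes at every $\nu=\ell+\frac12$.

We call $\ell$ \emph{exceptional} if $c(\ell+\frac12)=0$. The regular solution then decays, and there is no tidal field at that multipole. Multiplying \eqref{master} by $\psi$ and integrating gives $\ell(\ell+1)\le\sup|q|$, so only finitely many $\ell$ are exceptional. For \eqref{Sform}, a zero of $c$ at real $\nu\ge\frac12$ gives
\begin{equation}\label{energy}
\int S\left[(\partial_\rho\chi)^2+(\nu^2-\tfrac14)\chi^2\right]\dd\rho=0 ,
\end{equation}
which forces $\nu=\frac12$ and $\psi\propto w$. For the scalar, $w$ tends to a nonzero constant, so no multipole is exceptional. For the Maxwell field $w\sim1/x$, so exactly $\ell=0$ is exceptional.

By \eqref{frob}, the residue of $f_{-\nu}$ at $\nu=n/2$ is $-\gamma_nf_{n/2}$, where
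\begin{equation}\label{gamma}
\gamma_n=\frac1{2n}\sum_{k=1}^nv_k\,a_{n-k}(-n/2)=\frac{v_n}{2n}+(\text{a polynomial in }v_1,\dots,v_{n-1}).
\end{equation}
This is homogeneous of degree $n$ if $v_k$ is given degree $k$. When $c(n/2)\ne0$, the combination $f_{-\nu}+\kappa f_\nu$ is regular at $\nu=n/2$. Hence $\kappa$ has residue $\gamma_n$ there, and the limiting solution contains $-2\gamma_n\rho f_{n/2}$. Since $\rho\simeq\ln r$, a pole of $\kappa$ at $\ell+\frac12$ is the logarithmic running of \cite{SRS,GL}. We record the three possibilities by
\begin{equation}
\mu_\ell=\begin{cases}0&\text{if the TLN vanishes,}\\ 1&\text{if it is finite and nonzero,}\\ 2&\text{if it runs,}\end{cases}
\end{equation}
and set $\mu_\ell=0$ for exceptional $\ell$.

\subsection{Strategy}\label{sec:strategy}

Rather than compute each TLN, we encode all the $\mu_\ell$ in one even meromorphic function. With $E=c/c_0$, define
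\begin{equation}\label{Pi}
\Pi(\nu)=E(\nu)E(-\nu)=-2\pi\nu\tan(\pi\nu)\,c(\nu)c(-\nu)=-2\pi\nu\tan(\pi\nu)\,c(\nu)^2\kappa(\nu).
\end{equation}
The zeros of $\nu\tan\pi\nu$ cancel the poles of $c(\nu)c(-\nu)$ at the integers. Thus $\Pi$ can have poles only at $\pm(\ell+\frac12)$, and the order of the pole there is $\mu_\ell$. In Appendix~\ref{app:est} we prove two estimates.

\begin{lemma}\label{lem:est}
(i) On the circles $|\nu|=n+\frac34$, $n=0,1,\dots$, both $|E|$ and $|\Pi|$ are at most $Ce^{C|\nu|}$.

(ii) If $q(\cosh\rho)$ is holomorphic near the strip $|\mathrm{Im}\,\rho|\le\delta$, where $0<\delta<\pi$, then $|\Pi(i\lambda)-1|\le Ce^{-2\delta|\lambda|}$ for real $\lambda$.
\end{lemma}

Every analytic $q$ admits such a $\delta$, by compactness and by convergence of the series at infinity. A function that grows at most exponentially, and decays exponentially along the imaginary axis, must have many poles unless it is zero. So either many TLNs are nonzero, or $\Pi\equiv1$, and the latter equation can be solved completely. Arguments in complex angular momentum have a related use in fixed-energy inverse scattering \cite{Ramm}. For smooth $q$ part (ii) is lost, and in Sec.~\ref{sec:smooth} we exploit this by making $E$ entire and nonconstant.

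\section{Love Numbers for Analytic Static Spherically Symmetric Metrics}\label{sec:static}

In this section we prove the following alternative and then apply it to scalar and Maxwell fields.

\begin{theorem}\label{thm:main}
Let $q$ be analytic with $q(\infty)=0$, and let $\delta$ be as in Lemma~\ref{lem:est}. Exactly one of the following holds.

(a) For a finite, possibly empty, set $J$ of nonnegative integers and constants $t_j>0$,
\begin{equation}\label{tau}
q=-2\,\partial_\rho^2\ln\tau,\qquad \tau(x)=\det\left[\delta_{ij}+t_i\int_1^xP_iP_j\,\dd y\right]_{i,j\in J}.
\end{equation}
For every such $q$ the exceptional set is $J$, and all the TLNs vanish.

(b) There is a constant $C$ such that, for every $n\ge1$,
\begin{equation}\label{bound}
\sum_{\ell=1}^n\frac{\mu_\ell}{\ell}\ \ge\ \frac{2\delta}{\pi}\ln n-C .
\end{equation}
\end{theorem}

Since $\mu_\ell\le2$, in case (b) the multipoles with nonzero response have lower logarithmic density at least $\delta/\pi$. In particular, if the TLNs vanish outside a set of multipoles of density zero, then they all vanish.

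\subsection{The case $\Pi\not\equiv1$}\label{sec:count}

We use Carleman's formula \cite{GO}. Let $F\not\equiv0$ be meromorphic on $\mathrm{Re}\,\nu\ge0$, $|\nu|\ge\Lambda_0$. For $\Lambda\to\infty$,
\begin{align}\label{carleman}
\Big(\sum_{\rm zeros}-\sum_{\rm poles}\Big)\Big(\frac1{|\nu|}-\frac{|\nu|}{\Lambda^2}\Big)\cos(\arg\nu)
={}&\frac1{\pi\Lambda}\int_{-\pi/2}^{\pi/2}\ln|F(\Lambda e^{i\vartheta})|\cos\vartheta\,\dd\vartheta\nonumber\\
&+\frac1{2\pi}\int_{\Lambda_0}^\Lambda\Big(\frac1{\lambda^2}-\frac1{\Lambda^2}\Big)\ln|F(i\lambda)F(-i\lambda)|\,\dd\lambda+O(1),
\end{align}
where the sums run over the half-annulus $\Lambda_0<|\nu|<\Lambda$, with multiplicity.

Take $F=\Pi-1$ and $\Lambda=n+\frac34$. By Lemma~\ref{lem:est}, the first term on the right is bounded above, and the second is at most $-(2\delta/\pi)\ln\Lambda+O(1)$. The zeros contribute a nonnegative amount on the left. Therefore $\sum_{\ell\le n}\mu_\ell/(\ell+\frac12)\ge(2\delta/\pi)\ln\Lambda-O(1)$, which gives \eqref{bound}.

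\subsection{The case $\Pi\equiv1$}\label{sec:class}

By \eqref{c0}, $E$ can have poles only at the negative half-integers. If $E(\nu)E(-\nu)=1$, its zeros are therefore the points $\nu_j=j+\frac12$ with $j$ exceptional. Call this finite set of multipoles $J$.

Suppose first that $J$ is empty. Then $E$ has neither zeros nor poles. It is real on the real axis and of exponential type by Lemma~\ref{lem:est}, so $E=\pm e^{\rho_0\nu}$ with $\rho_0$ real. Hence $\kappa=e^{-2\rho_0\nu}\kappa_0$, and each residue $\gamma_n$ is $e^{-n\rho_0}$ times its value for $q=0$. By induction in \eqref{gamma}, the same is true of each $v_n$. Thus $V=-1/[4\sinh^2(\rho+\rho_0)]$ for large $\rho$, and by analyticity for all $\rho>0$. Since $V$ is regular for $\rho>0$ and singular at $0$, we obtain $\rho_0=0$ and $q=0$.

For general $J$ we remove the zeros one at a time by double commutation \cite{GT}. Let $\phi=\psi_{\nu_j}$, and suppose that $\Theta=1+t\int_1^x\phi^2\dd y$ is positive. Then
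\begin{equation}\label{dc}
\tilde\psi_\nu=\psi_\nu-\frac{t\phi}{\Theta}\int_1^x\phi\,\psi_\nu\,\dd y
\quad\text{is the regular solution for}\quad \tilde q=q-2\partial_\rho^2\ln\Theta .
\end{equation}
One checks this by substitution, using
\begin{equation}\label{lagrange}
(\nu^2-\nu_j^2)\int_1^x\phi\,\psi_\nu\,\dd y=p\,(\phi\,\partial_x\psi_\nu-\psi_\nu\partial_x\phi).
\end{equation}
Since $\tilde\phi=\phi/\Theta$ and $1-t\int_1^x\tilde\phi^2\dd y=1/\Theta$, the step with parameter $-t$ undoes the step with parameter $t$.

For $j\in J$, $\phi$ is $x^{-j-1}$ times a series in $1/x$ with nonzero leading term. Choose $t=-1/\int_1^\infty\phi^2\dd y$. Then $\Theta\propto\int_x^\infty\phi^2\dd y$ is $x^{-2j-1}$ times such a series, so $\tilde q$ is again analytic and vanishes at infinity. Letting $x\to\infty$ in \eqref{dc} with $\nu>\nu_j$ gives
\begin{equation}
\tilde E(\nu)=\Big(1+\frac{2\nu_j}{\nu-\nu_j}\Big)E(\nu)=\frac{\nu+\nu_j}{\nu-\nu_j}\,E(\nu).
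\end{equation}
The identity $\Pi\equiv1$ is preserved. As $\tilde\phi\sim x^j$ grows, the new exceptional set is $J\setminus\{j\}$. After $|J|$ steps we reach $q=0$. The original $q$ therefore arises from $q=0$ by one step at each $j\in J$, with parameters $t_j>0$.

Under a step, the integrals $I_{ik}=\int_1^x\psi_{\nu_i}\psi_{\nu_k}\dd y$ become $I_{ik}-t_jI_{ij}I_{jk}/(1+t_jI_{jj})$, as differentiation shows. This is Gaussian elimination on the matrix in \eqref{tau}, with the successive $\Theta$'s as pivots. Their product is $\tau$, which proves \eqref{tau}.

Conversely, for any $J$ and $t_j>0$, $\tau$ is a polynomial positive on $[1,\infty)$, so $q$ is analytic and $q(\infty)=0$. Each step now uses a growing solution $\phi\sim x^j$ and multiplies $E$ by $(\nu-\nu_j)/(\nu+\nu_j)$. Hence the exceptional set is $J$, and
\begin{equation}
\kappa(\nu)=\kappa_0(\nu)\prod_{j\in J}\Big(\frac{\nu+\nu_j}{\nu-\nu_j}\Big)^2
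\end{equation}
vanishes at all $\ell\notin J$. This excludes (b) and completes the proof of Theorem~\ref{thm:main}.

The operators \eqref{tau} are not new. Up to conventions, they are the exceptional Legendre operators of Garc\'ia-Ferrero, G\'omez-Ullate and Milson \cite{XL}, where the elimination identity also appears. What is new is that they exhaust the analytic equations without response. Each inherits a ladder. Indeed, by \eqref{lagrange}, a step and its inverse act on $\psi_\nu$ as first-order differential operators with rational coefficients, and they transport the Legendre recurrences to neighboring non-exceptional multipoles. On Schwarzschild, the Regge--Wheeler equation of spin $s=0,1,2$ has $q=-2s^2/(x+1)$. It corresponds to $J=\{j:0\le j<s\}$, $t_j=j+\frac12$ and $\tau=[(x+1)/2]^{s^2}$.

\subsection{Scalar and Maxwell fields}\label{sec:cor}

We say that \emph{almost all} TLNs vanish if $\mu_\ell=0$ outside a set of density zero.

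\begin{corollary}\label{cor:static}
Consider an analytic black hole \eqref{metric}.

(i) Almost all scalar TLNs vanish if and only if it has Ladder symmetry.

(ii) Almost all Maxwell TLNs vanish if and only if it is a radial conformal factor times a metric of RN form.

(iii) Both properties hold if and only if the metric has RN form.

When the condition in (i) or (ii) fails, the TLNs of that field obey \eqref{bound}.
\end{corollary}

To prove this, note that $w\propto\psi_{1/2}$, because $\chi=1$ solves \eqref{Sform} at $\ell=0$. For the scalar, $J$ must be empty by \eqref{energy}. Case (a) then says that $q=0$, that is, $w$ is constant. This is \eqref{ladder}.

For the Maxwell field $J=\{0\}$, so case (a) says that $\tau=1+t_0(x-1)$ and $w\propto1/\tau$. Equivalently, for some $C>0$,
\begin{equation}
\frac NR=\frac{C\sinh\rho}{[1+t_0(x-1)]^2}=\frac{b\sinh\rho}{(M+bx)^2},\qquad b=\frac{t_0^2}C,\quad M+b=\frac b{t_0}.
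\end{equation}
This proves (ii). If also $NR=b'\sinh\rho$, then $N\to1$ requires $b'=b$, and so $R=M+bx$. This proves (iii).

\subsection{Running TLNs and optimality of the bound}\label{sec:run}

To compare with \cite{SRS,GL}, let $\Delta/r^2=1-2M/r+\cdots$ be analytic at infinity. We claim that \emph{no scalar TLN runs if and only if the expansion of $\Delta$ is even in $r-M$.} This solves in closed form the zero-running problem studied in \cite{GL}. It is the analogue of Guillarmou's evenness condition on asymptotically hyperbolic manifolds \cite{Gui}.

If $n$ is the least odd index with $v_n\neq0$, then \eqref{frob} and \eqref{gamma} give $\gamma_n=v_n/2n\neq0$. If there is no such index, all odd $\gamma_n$ vanish. So running is absent exactly when $V=S^{-1/2}\partial_\rho^2S^{1/2}-\frac14$ is even in $e^{-\rho}$.

If $\Delta$ is even in $r-M$, then $S=\sqrt\Delta$ and $e^{-\rho}$ are odd in $r-M$, and $V$ is even. Conversely, if $V$ is even, then $\sqrt S=Ae^{\rho/2}(1+\cdots)+Be^{-\rho/2}(1+\cdots)$, with two even series and $A\ne0$. Then $r=\int S\,\dd\rho$ contains the term $2AB\rho$. But $r$ is a Laurent series in $e^{-\rho}$, so $B=0$. Hence $S$ and $r-\text{const}$ are odd in $e^{-\rho}$, and $\Delta$ is even about that constant, which must be $M$.

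When $\Delta/r^2$ is a polynomial in $1/r$ and $M\ne0$, evenness would reflect a pole of $\Delta$ at $r=0$ to $r=2M$, where there is none. So $\Delta$ is quadratic, which recovers the finite-series results of \cite{SRS,GL}.

An example beyond the reach of the running is
\begin{equation}
\dd s^2=\Big(1+\frac{\epsilon}{x^2}\Big)^2\dd s^2_{\rm Schw},\qquad q=\frac{2\epsilon(x^2-3)}{x^2(x^2+\epsilon)},\qquad\epsilon>0,
\end{equation}
where $q$ refers to the scalar. Here $V$ is even, so $\mu_\ell\le1$ and the sum in \eqref{bound} is at most $\ln n+1$. The poles of $q$ lie on the imaginary $x$ axis, so \eqref{bound} holds for every $\delta<\pi/2$. The TLNs are therefore finite and nonzero on a set of logarithmic density one. It also follows that the constant $2/\pi$ in \eqref{bound} cannot be increased.

\section{Love Numbers for Analytic Rotating Metrics of the KRZ Class}\label{sec:KRZ}

In this section we extend the scalar result to rotating black holes. In the gauge of \cite{SGS,SRS}, the static radial equation in the separable KRZ class is
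\begin{equation}\label{krz}
\partial_r(\Delta\partial_r\chi)+\frac{a^2m^2}{\Delta}\chi=\ell(\ell+1)\chi ,
\end{equation}
and Ladder symmetry again means that $\Delta$ is quadratic.

\begin{corollary}\label{cor:krz}
Let $\Delta$ be real-analytic on $[r_+,\infty)$ and positive for $r>r_+$, with a simple or double zero at $r_+$. Let $\Delta/r^2=1+O(1/r)$ be analytic at infinity. Then either $\Delta$ is quadratic, or the $m=0$ TLNs obey \eqref{bound} for some $\delta>0$.
\end{corollary}

As observed in \cite{SRS}, at $m=0$ Eq.~\eqref{krz} is the static equation, namely \eqref{Sform} with $S=\sqrt\Delta$. For a simple zero the claim is therefore Corollary~\ref{cor:static}(i). The double zero, which describes an extremal horizon with or without rotation, is treated in Appendix~\ref{app:ext}.

For non-extremal quadratic $\Delta$, the conservative TLNs vanish for all $\ell$ and $m$ \cite{SGS,SRS}. Thus, for an analytic non-extremal KRZ black hole, the vanishing of almost all axisymmetric TLNs already implies the vanishing of all of them.

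\section{Smooth Metrics with Vanishing Love Numbers and No Ladder Symmetry}\label{sec:smooth}

In this section we show that analyticity cannot be weakened to smoothness.

\begin{theorem}\label{thm:smooth}
Let $g\in C_c^\infty([1,\infty))$ be real and nonzero. For every sufficiently small $\epsilon\ne0$ there is a smooth positive function $w(x)=1+O(\epsilon)$, equal for large $x$ to a convergent series $1+O(x^{-2})$ in $x^{-2}$, with the following property. For every metric of RN form, the black hole
\begin{equation}\label{counter}
\dd s^2=w(x)^2\,\dd s^2_{\rm RN}
\end{equation}
has no Ladder symmetry, while all its scalar and Maxwell TLNs vanish exactly. Distinct functions $\epsilon g$ give distinct $w$.
\end{theorem}

The construction uses a transformation operator of Gel'fand--Levitan type \cite{GelLev}, arranged to have finite range in $\rho$. Write $x=\cosh\rho$ and $y=\cosh s$, and choose $D$ such that $g(z)=0$ for $z\ge\cosh D$. We prove the following in Appendix~\ref{app:T}.

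\begin{lemma}\label{lem:T}
For small $\epsilon$ there is a $C^\infty$ kernel $K(x,y)$ on $1\le y\le x$, vanishing for $\rho-s\ge D$, such that:

(i) $\|K\|\equiv\sup\sqrt{xy}\,|K|=O(\epsilon)$, and $2D\|K\|<1$.

(ii) For large $s$, $\sqrt{\sinh\rho\sinh s}\,K=\mathcal K(e^{-2s},\rho-s)$. Here $\mathcal K(\zeta,\sigma)$ is continuous, and holomorphic in $\zeta$ on a fixed disc about $0$. The function $\mathcal K(0,\cdot)$ determines $\epsilon g$.

(iii) The operator $(Tf)(x)=f(x)+\int_1^xK(x,y)f(y)\dd y$ satisfies $(L-q)T=TL$ on $C^\infty([1,\infty))$, where $q=2\partial_\rho[\sinh\rho\,K(x,x)]$.
\end{lemma}

The potential $q$ is $C^\infty$ in $x$, and it equals $2\partial_\rho\mathcal K(e^{-2\rho},0)$ at large $\rho$. It is therefore smooth in our sense and vanishes at infinity. By (iii), its regular solutions are $\psi_\nu=TP_{\nu-1/2}$. If $u^0_\nu$ denotes the solution for $q=0$, then for large $\rho$
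\begin{equation}\label{uT}
u_\nu(\rho)=u^0_\nu(\rho)+\int_0^D\mathcal K(e^{-2(\rho-\sigma)},\sigma)\,u^0_\nu(\rho-\sigma)\,\dd\sigma .
\end{equation}
Comparing leading terms for $\nu>0$, and continuing in $\nu$, we find
\begin{equation}\label{Eentire}
E(\nu)=1+\int_0^D\mathcal K(0,\sigma)e^{-\nu\sigma}\dd\sigma .
\end{equation}
This function is entire, and by (i) it has no zeros for $\nu\ge0$. Hence $\kappa(\nu)=\kappa_0(\nu)E(-\nu)/E(\nu)$ vanishes at every $\nu=\ell+\frac12$. No expansion in $\epsilon$ has been made.

It remains to realize $q$ by a metric. Set $w=T1/E(\frac12)$. On the support of $K$ we have $x\le e^Dy$, so $|T1-1|\le D\|K\|<\frac12$ and $w$ is positive. By \eqref{uT} at $\nu=\frac12$, $w$ is a convergent series in $e^{-2\rho}$, hence in $x^{-2}$, with limit $1$. By (iii), $Lw=qw$.

The metric \eqref{counter} has $NR=b\,w^2\sinh\rho$, so its scalar potential is exactly $q$, and its scalar TLNs vanish. The ratio $N/R$ is that of RN, so its Maxwell TLNs vanish too. Finally, $w$ determines $q$, then $E$, then $\mathcal K(0,\cdot)$ by \eqref{Eentire}, and then $\epsilon g$. Since $\epsilon g=0$ gives $w=1$, every other choice gives a nonconstant $w$, and \eqref{ladder} fails. This proves Theorem~\ref{thm:smooth}.

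The vanishing can also be seen without continuing in $\ell$. In the gauge of \cite{SRS} we have $\dd r=b\,w^2\dd x$ and $\Delta=b^2(x^2-1)w^4$, and $r-M$ is an odd series in $x$ at infinity. By \eqref{uT}, the regular field $\chi_\ell\propto TP_\ell/w$ is $(r-M)^\ell$ times a series in $(r-M)^{-2}$. It contains neither a logarithm nor the response power $(r-M)^{-\ell-1}$.

\section{Conclusions and Discussions}

We have determined when the vanishing of static scalar TLNs implies Ladder symmetry. For analytic metrics it does, in both the static and the rotating KRZ class, and no tuning of infinitely many coefficients can evade this. Breaking the symmetry turns on a positive fraction of the TLNs, bounded below in terms of the distance to the nearest complex singularity of the potential. Scalar tides leave the areal radius undetermined, but in the static non-extremal case Maxwell tides remove this freedom and select the RN form.

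For smooth static metrics the implication is false. Our counterexamples are uniformly close to RN and analytic at large distance, so by Corollary~\ref{cor:static} each fails to be analytic at some finite radius. One can conjugate the Legendre ladder by $T$, but this uses integral operators and does not give the local symmetry classified in \cite{SGS}. We do not claim that these metrics solve any particular field equations or satisfy energy conditions.

Several questions remain. Inserting the $\Delta$ of Sec.~\ref{sec:smooth} in \eqref{krz} gives vanishing TLNs at $m=0$. We have not determined whether requiring this for all $m$ restores rigidity among smooth rotating metrics. Coupled perturbations, and potentials with additional dependence on $\ell$, also lie outside Theorem~\ref{thm:main}.

\appendix

\section{Proof of Lemma~\ref{lem:est}}\label{app:est}

\emph{Growth.} Choose $A\ge1$ with $|v_k|\le A^k$. If $|k+2\nu|\ge\frac12$ for all integers $k\ge1$, then \eqref{frob} gives $|a_n|\le2\sum_kA^k|a_{n-k}|$. By induction, $|a_n|\le(3A)^n$. In an excluded disc $|k+2\nu|<\frac12$, the maximum principle gives the same bound for $(k+2\nu)a_n$. This proves that $f_\nu$ is meromorphic, as stated in Sec.~\ref{sec:def}.

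The circles $|\nu|=n+\frac34$ avoid these discs. On them, $f_\nu$ and $\partial_\rho f_\nu$ are thus bounded by $Ce^{C|\nu|}$ at $\rho=\ln(6A)$. The regular solution obeys
\begin{equation}
\psi_\nu=1+\int_0^\rho\dd\rho'\int_0^{\rho'}\frac{\sinh s}{\sinh\rho'}\,(\nu^2-\tfrac14+q)\,\psi_\nu\,\dd s .
\end{equation}
Iteration gives $|\psi_\nu|\le\cosh\omega\rho$ and $|\partial_\rho\psi_\nu|\le\omega\sinh\omega\rho$, where $\omega^2=|\nu|^2+\frac14+\sup|q|$. Evaluating the Wronskian in \eqref{cdef} at $\rho=\ln(6A)$, we get $|c|\le Ce^{C|\nu|}$ on the circles. There $1/c_0$ is polynomially bounded, by the Stirling and reflection formulas. This proves (i).

\emph{Decay.} We express $\Pi$ through a reflection coefficient, which we estimate by shifting the contour, as in the theory of over-barrier reflection. Near $\rho=0$, $V+1/(4\rho^2)$ is even and holomorphic. So \eqref{schr} has the solutions
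\begin{equation}
u_\nu=\sqrt\rho\,A_1(\rho),\qquad \hat u=u_\nu\ln\rho+\sqrt\rho\,A_2(\rho),
\end{equation}
with $A_1,A_2$ even, $A_1(0)=1$ and $W(u_\nu,\hat u)=1$.

Given a solution $f$ on $\rho>0$, continue it through the upper half of the strip and put $f^\sharp(\rho)=f(e^{i\pi}\rho)$. As $V$ is even, $f^\sharp$ is again a solution. We have $u_\nu^\sharp=iu_\nu$ and $\hat u^\sharp=i\hat u-\pi u_\nu$, and therefore
\begin{equation}
f^\sharp=if+\pi W(f,u_\nu)\,u_\nu .
\end{equation}
Now take $f=f_{-\nu}$, for which $W(f,u_\nu)=-2\nu c(-\nu)$. Then $f_{-\nu}^\sharp=\alpha f_\nu+\beta f_{-\nu}$, with $\beta=i-2\pi\nu c(\nu)c(-\nu)$. For $\nu=i\lambda$ this gives the exact relation
\begin{equation}\label{Pibeta}
\Pi(i\lambda)=\tanh(\pi\lambda)\,(1+i\beta).
\end{equation}

Let $\lambda\ge1$. The function $V_\delta(s)=V(s+i\delta)$ is integrable on the real line. The solution $z(s)=e^{\lambda\delta}f_{-i\lambda}(s+i\delta)$ behaves as $e^{i\lambda s}$ for $s\to+\infty$, and as $\alpha e^{i\lambda s}+\beta e^{2\lambda\delta}e^{-i\lambda s}$ for $s\to-\infty$. It satisfies
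\begin{equation}\label{volt}
z(s)=e^{i\lambda s}+\int_s^\infty\frac{\sin\lambda(s'-s)}{\lambda}\,V_\delta(s')z(s')\,\dd s',
\end{equation}
so $|z|\le\exp(\|V_\delta\|_1/\lambda)$. Reading off the coefficient of $e^{-i\lambda s}$, we obtain
\begin{equation}
\beta e^{2\lambda\delta}=\frac1{2i\lambda}\int_{-\infty}^\infty e^{i\lambda s}V_\delta(s)z(s)\,\dd s=O(1/\lambda).
\end{equation}
Since $\delta<\pi$ and $\Pi$ is even, \eqref{Pibeta} proves (ii).

\section{Extremal horizons}\label{app:ext}

Let $\Delta=\varkappa^2(r-r_+)^2[1+O(r-r_+)]$ with $\varkappa>0$. Now $\rho=\int\dd r/\sqrt\Delta$ covers the real line, and $e^{\varkappa\rho}$ is an analytic coordinate at the horizon. The field $u=\sqrt S\chi$ obeys $\partial_\rho^2u=(\nu^2+V)u$, with $V=S^{-1/2}\partial_\rho^2S^{1/2}-\frac14$. At $+\infty$, $V$ has an expansion as in \eqref{schr}. At $-\infty$, it is a convergent series in $e^{\varkappa\rho}$ with constant term $(\varkappa^2-1)/4$. Hence $V$ is holomorphic near some strip $|\mathrm{Im}\,\rho|\le\delta$.

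The regular solution is $u_\nu=e^{\hat\nu\rho}[1+O(e^{\varkappa\rho})]$, where $\hat\nu=[\nu^2+(\varkappa^2-1)/4]^{1/2}$. The response is $\kappa=-W(f_{-\nu},u_\nu)/W(f_\nu,u_\nu)$. By \eqref{energy}, the denominator is nonzero for real $\nu\ge\frac12$. For $\mathrm{Re}\,\nu\ge0$ and $|\nu|$ large, choose the branch $\hat\nu\sim\nu$ and set
\begin{equation}
F(\nu)=\tan(\pi\nu)\,W(f_{-\nu},u_\nu).
\end{equation}
Its only poles are at $\ell+\frac12$, with order $\mu_\ell$.

In this region $\mathrm{Re}\,\hat\nu\ge0$, so the Frobenius denominators $n\varkappa(n\varkappa+2\hat\nu)$ at the horizon have modulus at least $\varkappa^2$. The series estimate of Appendix~\ref{app:est}, followed by Gronwall's inequality on a fixed interval, gives $|F|\le Ce^{C|\nu|}$ on the semicircles $|\nu|=n+\frac34$.

For $\nu=i\lambda$ with $\lambda\to+\infty$, we have $\hat\nu=i\lambda+O(1/\lambda)$. Apply the estimate \eqref{volt} on the line $\mathrm{Im}\,\rho=\delta$, from the right for $f_{-\nu}$ and from the left for $u_\nu$. At $\rho=i\delta$ both functions are $O(e^{-\delta\lambda})$, and their derivatives are $O(\lambda e^{-\delta\lambda})$. Using complex conjugation for the other sign, $F(\pm i\lambda)=O(\lambda e^{-2\delta\lambda})$.

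If $F\not\equiv0$, then \eqref{carleman} gives \eqref{bound}. If $F\equiv0$, then $\kappa$ vanishes for all real $\nu\ge\frac12$. All the $\gamma_n$ vanish, so $V\equiv0$ by \eqref{gamma} and analyticity. Since $S\to0$ at the horizon, $S\propto e^\rho$. Hence $r-r_+=S$, that is, $\Delta=(r-r_+)^2$.

\section{Proof of Lemma~\ref{lem:T}}\label{app:T}

We construct a kernel $G$ that commutes with $L$, and then factorize $1+\epsilon G=T^*T$. Adjoints are taken with respect to $\dd x$.

\emph{The commuting kernel.} Define
\begin{equation}
G(x,y)=\frac1\pi\int_0^\pi g\big(xy-\sqrt{p(x)p(y)}\cos\vartheta\big)\,\dd\vartheta .
\end{equation}
The integral is even in the square root. By Whitney's theorem on even functions \cite{Wh}, $G$ is $C^\infty$ on $[1,\infty)^2$. The argument of $g$ is the hyperbolic cosine of the distance between the points with polar coordinates $(\rho,0)$ and $(s,\vartheta)$ in the hyperbolic plane, whose radial Laplacian is $L$. A function of the distance has the same Laplacian in either point. Thus $G$ is symmetric, vanishes for $|\rho-s|\ge D$, and satisfies $L_xG=L_yG$.

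Put $\sigma=\rho-s\ge0$, $\zeta=e^{-2s}$ and $X=\sinh\rho\sinh s$. For large $s$, the substitution $v=\sqrt X\sin(\vartheta/2)$ gives
\begin{equation}\label{calG}
\sqrt X\,G=\mathcal G(\zeta,\sigma)\equiv\frac2\pi\int_0^\infty\frac{g(\cosh\sigma+2v^2)}{\sqrt{1-v^2/X}}\,\dd v,\qquad
\frac1X=\frac{4\zeta e^{-\sigma}}{(1-\zeta)(1-\zeta e^{-2\sigma})}.
\end{equation}
Only bounded $v$ contribute. So $\mathcal G$ is holomorphic in $\zeta$ near a disc $|\zeta|\le\zeta_0$, and $C^\infty$ in $\sigma$. In particular, $\bar G=\sqrt{xy}\,G$ and all its derivatives with respect to $\xi=\ln x$ and $\eta=\ln y$ are bounded.

\emph{Factorization.} The identity $T^*T=1+\epsilon G$ is equivalent to
\begin{equation}\label{fix}
K(x,y)=\epsilon G(x,y)-\int_x^\infty K(z,x)K(z,y)\,\dd z,\qquad y\le x .
\end{equation}
Consider continuous kernels that vanish for $\rho-s\ge D$, with the norm $\|\cdot\|$. The integral extends only to $z=e^Dx$, so it defines a bilinear map of norm at most $D$ on this space. If $4D|\epsilon|\|G\|<1$, the right side is a contraction of the ball of radius $2|\epsilon|\|G\|$. Iteration from $K=0$ gives a solution satisfying (i).

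For large $s$, the same iteration reads
\begin{equation}\label{fixinf}
\mathcal K(\zeta,\sigma)=\epsilon\mathcal G(\zeta,\sigma)-\int_0^D\mathcal K(\zeta e^{-2\sigma},\sigma')\,\mathcal K(\zeta,\sigma+\sigma')\,\dd\sigma' .
\end{equation}
If also $4D|\epsilon|\sup|\mathcal G|<1$, it converges uniformly for complex $|\zeta|\le\zeta_0$, so the limit is holomorphic. At $\zeta=0$, Eq.~\eqref{fixinf} expresses $\epsilon\mathcal G(0,\cdot)$ through $\mathcal K(0,\cdot)$. By \eqref{calG} the former is the Abel transform of $\epsilon g$, which is injective. This proves (ii).

\emph{Regularity.} For $\bar K=\sqrt{xy}\,K$, Eq.~\eqref{fix} becomes
\begin{equation}\label{fixlog}
\bar K(\xi,\eta)+\int_\xi^\infty\bar K(\xi',\xi)\bar K(\xi',\eta)\,\dd\xi'=\epsilon\bar G(\xi,\eta).
\end{equation}
Regard the first factor in the integral as known. The Neumann series, which converges because $D\|K\|<1$, gives
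\[
\bar K(\xi,\eta)=\epsilon\bar G(\xi,\eta)+\epsilon\int_\xi^\infty Z(\xi,\xi')\,\bar G(\xi',\eta)\,\dd\xi',
\]
with $Z$ bounded, continuous and independent of $\eta$. Hence all $\eta$-derivatives of $\bar K$ are continuous and bounded. We may now differentiate \eqref{fixlog}:
\[
\partial_\xi\bar K(\xi,\eta)=\epsilon\,\partial_\xi\bar G+\bar K(\xi,\xi)\bar K(\xi,\eta)-\int_\xi^\infty(\partial_2\bar K)(\xi',\xi)\,\bar K(\xi',\eta)\,\dd\xi' .
\]
The right side contains no derivative of $\bar K$ in its first argument. By induction on the number of such derivatives, $\bar K$ is $C^\infty$ and all its derivatives are bounded.

\emph{Intertwining.} Let $d(x)=K(x,x)$, so that the potential in (iii) is $q=2p\,\partial_xd+2xd$. Integrating by parts, with $p(1)=0$, shows that $Y\equiv(L-q)T-TL$ is the integral operator with kernel
\begin{equation}
Y(x,y)=[L_x-L_y-q(x)]K(x,y),\qquad y\le x .
\end{equation}
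This kernel vanishes for $\rho-s\ge D$. It has $\|Y\|<\infty$, by the derivative bounds just proved and because $L$ has bounded coefficients when written in terms of $\partial_\xi$.

The operators $T$, $T^*$, $G$ and $L$ preserve $C_c^\infty([1,\infty))$. On that space
\begin{equation}
T^*Y=T^*(L-q)T-(1+\epsilon G)L
\end{equation}
is symmetric, since $G$ and $L$ are symmetric and commute. Equating its kernel at $(x,y)$ and at $(y,x)$, we find for $y<x$
\begin{equation}
Y(x,y)=\int_x^\infty\big[K(z,y)Y(z,x)-K(z,x)Y(z,y)\big]\dd z .
\end{equation}
Thus $\|Y\|\le2D\|K\|\,\|Y\|$, and (i) forces $Y=0$. This proves (iii).

\begin{thebibliography}{99}
\bibitem{DN} T. Damour and A. Nagar, Phys. Rev. D \textbf{80}, 084035 (2009).
\bibitem{BP} T. Binnington and E. Poisson, Phys. Rev. D \textbf{80}, 084018 (2009).
\bibitem{KS} B. Kol and M. Smolkin, JHEP \textbf{02} (2012) 010.
\bibitem{LC} A. Le Tiec and M. Casals, Phys. Rev. Lett. \textbf{126}, 131102 (2021).
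\bibitem{review} M. J. Rodr\'iguez, L. Santoni and A. R. Solomon, arXiv:2604.08653.
\bibitem{Hui} L. Hui, A. Joyce, R. Penco, L. Santoni and A. R. Solomon, JCAP \textbf{01} (2022) 032.
\bibitem{CDI} P. Charalambous, S. Dubovsky and M. M. Ivanov, Phys. Rev. Lett. \textbf{127}, 101101 (2021); JHEP \textbf{10} (2022) 175.
\bibitem{SGS} C. Sharma, R. Ghosh and S. Sarkar, Phys. Rev. D \textbf{109}, L041505 (2024).
\bibitem{KRZ} R. Konoplya, L. Rezzolla and A. Zhidenko, Phys. Rev. D \textbf{93}, 064015 (2016); R. A. Konoplya, Z. Stuchl\'ik and A. Zhidenko, Phys. Rev. D \textbf{97}, 084044 (2018).
\bibitem{Ghosh} R. Ghosh, R. P. Bhatt, S. Chakraborty and S. Bose, arXiv:2604.06249.
\bibitem{BucP} B. Bucciotti and M. Parikh, arXiv:2612.49200.
\bibitem{SRS} C. Sharma, S. Roy and S. Sarkar, \emph{Ladder Symmetry: The Necessary and Sufficient Condition for Vanishing Love Numbers}, arXiv:2511.09670.
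\bibitem{GL} S. Garcia-Saenz and H. Lin, \emph{On the logarithmic Love number of black holes beyond general relativity}, arXiv:2512.19111.
\bibitem{KIC} T. Katagiri, T. Ikeda and V. Cardoso, Phys. Rev. D \textbf{109}, 044067 (2024).
\bibitem{Ramm} A. G. Ramm, Commun. Math. Phys. \textbf{207}, 231 (1999).
\bibitem{GO} A. A. Goldberg and I. V. Ostrovskii, \emph{Value Distribution of Meromorphic Functions} (AMS, 2008), Ch.~1.
\bibitem{GT} F. Gesztesy and G. Teschl, Proc. Amer. Math. Soc. \textbf{124}, 1831 (1996).
\bibitem{XL} M. \'A. Garc\'ia-Ferrero, D. G\'omez-Ullate and R. Milson, SIGMA \textbf{17}, 016 (2021), arXiv:2008.02822.
\bibitem{Gui} C. Guillarmou, Duke Math. J. \textbf{129}, 1 (2005).
\bibitem{GelLev} I. M. Gel'fand and B. M. Levitan, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{15}, 309 (1951).
\bibitem{Wh} H. Whitney, Duke Math. J. \textbf{10}, 159 (1943).
\end{thebibliography}

\end{document}
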